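# BANDWIDTH OF GRAPHS AND THEIR SUBTREES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a graph whose subtrees all have bandwidth at most $k$ has bandwidth at most $k^{O(k)}$, and we construct such graphs with bandwidth at least $2^k$. The previous upper bound was doubly exponential in $k$. Our bound comes from a forbidden-subtree theorem with three explicit obstructions. We reduce its threshold from triply exponential to $k^{O(k)}$ and show that this is optimal up to the constant in the exponent. We also obtain the corresponding subtree bounds for edge-bandwidth.

## 1. INTRODUCTION

A *numbering* of a graph $G$ labels its vertices with distinct integers. Its bandwidth is the largest difference between the labels at the ends of an edge, and the *bandwidth* $B(G)$ is the least bandwidth of a numbering. The *edge-bandwidth* $B'(G)$, introduced by Jiang, Mubayi, Shastri, and West [8], is the bandwidth of the line graph. The standard lower bounds for both parameters can be far from the truth [3,4,8], and a basic problem is to determine what forces them to be large.

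Chung and Seymour [3] asked in 1989 whether the cause can always be found in a subtree. Let $F(k)$ be the supremum of $B(G)$ over the graphs whose subtrees all have bandwidth at most $k$. Chudnovsky, Lokshtanov, and Nevo [2] recently proved that $F$ is finite, with $F(k-1)\le(10^{85}k^{28})^{4^k}$. We prove for $k\ge2$ that
$$2^k\le F(k)\le(8k+8)^{15k}.$$
Thus one exponential suffices, and no polynomial bound is possible. The lower bound is attained by graphs of maximum degree 3 whose cycles are pairwise disjoint. A factor of $\log k$ remains between the two exponents; we have not been able to remove it.

Three kinds of trees are known to have large bandwidth: those of large local density, those of large pathwidth, and deep skewed Cantor combs. Work of Dregi and Lokshtanov [5,6] shows that a *tree* avoiding all three, with parameter $k+1$, has bandwidth at most $(5k)^{6k}$. For general graphs, the bound obtained in [2] is
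$$4^{4^{(5k)^{7k}}}.$$
We prove the bound $(8k+8)^{15k}$ for all graphs. More precisely, suppose that the density and comb obstructions are excluded with parameter $k$, and that all subtrees have pathwidth at most $h\le k$. We show that the largest possible bandwidth is $k^{\Theta(h)}$. The lower bound here comes from trees, so allowing cycles changes only the constant in the exponent.

We take several ideas from [2]: induction on the largest pathwidth of a subtree, the arrangement of the extremal subtrees along a path or cycle, their destruction by locally small vertex sets, and the use of maps with prescribed values. In [2], each inductive step raises the bound to a power. We carry the prescribed values through the induction and project each part of the graph onto a shortest path. Each step then reduces to laying out one caterpillar and multiplies the bound by a polynomial in $k$. Our treatment of caterpillars follows the idea of [6]. The use of small spheres as separators appears in [1]. Unlike [2], we do not consider running times.

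## 2. THREE OBSTRUCTIONS

Graphs are finite and simple, and subtrees need not be induced. A vertex set is *connected* if it is nonempty and induces a connected subgraph. The *span* of a subgraph under a numbering is the smallest real interval containing its labels.

The *local density* of a tree is the maximum of $|E(S)|/\operatorname{diam}S$ over its subtrees $S$ having an edge. We write $p(G)$ for the largest pathwidth of a subtree of $G$. Pathwidth is monotone under subgraphs and is at most the bandwidth. We also use the following fact [7]: if deleting a vertex from a tree leaves three components of pathwidth at least $h$, then the tree has pathwidth at least $h+1$.

A *$k$-comb* is a tree with a distinguished path, its *backbone*, defined recursively. A $k$-comb of depth 1 is an edge, with one endpoint as its backbone. To form a $k$-comb of depth $d+1$, take two disjoint $k$-combs of depth $d$. Join an end of one backbone to an end of the other by a path having an interior vertex $w$; the union of the three paths is the new backbone. Finally, attach at $w$ a pendant path with more than $2kr$ new vertices, where $r$ is the largest distance from $w$ to a vertex of the new backbone. These are the skewed Cantor combs of [6], as formulated in [2].

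We first recall why these structures obstruct small bandwidth. Part (c) below is from [6].

**PROPOSITION 1.**
a) Under a numbering of bandwidth at most $b$, where $b\ge1$, no point lies in the spans of more than $b$ pairwise disjoint connected subgraphs.
b) The bandwidth of a tree is at least its local density.
c) A $k$-comb of depth $k$ has bandwidth at least $k$.

**Proof:** (a) A connected subgraph whose span contains $x$ has a label in $(x-b,x]$.

(b) The extreme labels of a subtree $S$ differ by at least $|E(S)|$ and are joined by a path of length at most $\operatorname{diam}S$.

(c) Consider a numbering of bandwidth at most $k$. We claim that in a comb of depth $d$, the label of some backbone vertex lies in the spans of $d$ disjoint connected subgraphs. This is clear for $d=1$. For the inductive step, let $u_1,u_2$ be such vertices in the two smaller combs. Their labels are within $kr$ of the label of $w$. Some vertex $z$ of the pendant path has a label farther than $kr$ from that of $w$. By symmetry, the label of $u_2$ lies between those of $u_1$ and $z$. Deleting the smaller comb containing $u_2$ leaves a connected subgraph whose span contains this label. This proves the claim, and (a) applies. ∎

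Through Section 4, let $k\ge2$ be an integer, and put $T=4k$. A graph is *$k$-tame* if no subtree has local density exceeding $k$ and no subtree is a $k$-comb of depth $k$. Subgraphs of $k$-tame graphs are $k$-tame.

**LEMMA 2.** Let $H$ be $k$-tame.
a) A ball of radius $r$ in $H$ has at most $2kr+1$ vertices. In particular, $\Delta(H)\le2k$.
b) If a connected set $S$ meets $T$ pairwise disjoint connected sets, then one of them has fewer vertices than $S$.

**Proof:** (a) The ball is spanned by a tree of diameter at most $2r$.

(b) Let $n=|S|$, and fix $v\in S$. A connected set of size at least $n$ that meets $S$ has at least $n$ vertices within distance $2(n-1)$ of $v$. If all $T$ sets had size at least $n$, then (a) would give $4kn\le4k(n-1)+1$. ∎

**LEMMA 3.** Let $A$ be a connected set in a $k$-tame graph $H$. There is a set of at most $128k^2$ vertices that meets every connected set $S$ with $S\cap A\ne\emptyset$ and $|S|\ge|A|$.

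**Proof:** Let $r=\lfloor|A|/(8k)\rfloor$. If $r=0$, then we use $A$ itself. Otherwise $8kr\le|A|<16kr$. Choose a maximal set of *centers* in $A$ at pairwise distances greater than $r$. The balls of radius $r/2$ about the centers are disjoint, and each contains more than $r/2$ vertices of $A$. Hence there are fewer than $32k$ centers.

By Lemma 2a, each center has a sphere with radius in $\{r+1,\ldots,2r\}$ and at most $4k$ vertices. Take the union of these spheres, one for each center. The set $S$ has a vertex within distance $r$ of some center. It is not contained in the ball of radius $2r$ about that center, since $4kr+1<|A|$. Hence it meets the chosen sphere. ∎

The next lemma is the only place where the upper bound uses the exclusion of combs. Each hair of a caterpillar is directed toward the side where the combs are shallower.

**LEMMA 4.** Let a $k$-tame tree consist of a path $w_0,\ldots,w_\ell$ and disjoint pendant paths, called *hairs*. Suppose that hair $i$ has $m_i\ge1$ vertices and is attached at $w_{q_i}$, with the $q_i$ distinct. Then there are closed real intervals $W_i$ of length $(m_i-1)/(4k)$, with $q_i$ an endpoint of $W_i$, such that no point lies in more than $8k^2$ of them.

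**Proof:** Say that a $k$-comb lies *over* an interval $I$ if its backbone is a subpath of $w_0,\ldots,w_\ell$ with indices in $I$, and its other vertices lie in hairs attached to that backbone. A comb over $I$ contains combs of all smaller depths over $I$.

Let $r_i=(m_i-1)/(2k)$. Consider the largest depths of combs over $[q_i-r_i,q_i)$ and over $(q_i,q_i+r_i]$, taking depth 0 when there is none. Let $\gamma_i$ be the smaller of the two. Using hair $i$, we obtain a comb of depth $\gamma_i+1$ over $[q_i-r_i,q_i+r_i]$. Thus $\gamma_i<k$. Put $W_i=[q_i,q_i+r_i/2]$ if the depth on the right is $\gamma_i$, and put $W_i=[q_i-r_i/2,q_i]$ otherwise.

It suffices to show that fewer than $4k$ intervals with the same direction and the same value $\gamma$ contain a given point $x$. By symmetry they point right. Let $W_1$ be the one with the least left endpoint, and put $\delta=x-q_1\le r_1/2$.

Let $W_j$ be another. A comb of depth $\gamma+1$ lies over $[q_j-r_j,q_j+r_j]$, but none lies over $(q_1,q_1+r_1]$. Hence $q_j-r_j\le q_1$ or $q_j+r_j>q_1+r_1$. In the first case,
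$$\delta=(q_j-q_1)+(x-q_j)\le3r_j/2.$$
In the second, $r_j>r_1-\delta\ge\delta$. Thus $r_j\ge\delta/2$ for all these intervals, including $W_1$.

Each of the corresponding hairs, together with its vertex of attachment, has more than $\delta+1$ vertices. These disjoint connected sets all meet $\{w_y:q_1\le y\le x\}$, which has at most $\delta+1$ vertices. By Lemma 2b there are fewer than $4k$ of them. ∎

## 3. MAPS WITH PRESCRIBED VALUES

A *map* on a graph is an integer-valued function on its vertices. Its *stretch* is the largest difference across an edge, and its *congestion* is the largest number of vertices having the same value. Listing the vertices in order of value shows that a graph having a map of stretch $s$ and congestion $c$ has bandwidth less than $(s+1)c$. For an interval $J$ of integers, $|J|$ denotes its number of elements.

**LEMMA 5.** Let $f$ be a map on a graph with $n$ vertices, and let $J$ be an interval of integers with $|J|\ge n$. There is a map into $J$ that agrees with $f$ on $f^{-1}(J)$, has no greater stretch, and has at most three times the congestion.

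**Proof:** Replace the $i$th smallest value of $f$ above $J$ by $\max J-i+1$. Replace the $i$th largest value below $J$ by $\min J+i-1$. The new values lie in $J$, no difference increases, and at most three old values yield the same new value. ∎

The next lemma is the main step. Given a chain of connected sets, we alter a map away from the two ends so that each set has room of its own.

**LEMMA 6.** Let $H$ be a $k$-tame graph whose vertices are partitioned into connected sets $V_1,\ldots,V_N$. Suppose that $N\ge6T$ and that two of the sets are joined by an edge exactly when they are consecutive. Let $g$ be a map on $H$ with stretch at most $s$, where $s$ is a positive integer.

Then there is a map $g'$ of stretch at most $300k^3s$ that agrees with $g$ on $V_1\cup V_N$, and there are intervals of integers $J_i$ for $3T\le i\le N-3T$, such that
a) $g'(V_j)\subseteq J_i$ whenever $|j-i|\le T$;
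b) $|J_i|\ge T|V_i|$;
c) no integer lies in more than $41k^2$ of the intervals $J_i$.

**Proof:** Distances are measured in $H$. Let $P=w_0,\ldots,w_\ell$ be a shortest path from $V_1$ to $V_N$, and let $p_i$ be the least $x$ with $w_x\in V_i$. Thus $0=p_1<\cdots<p_N=\ell$. Put $p_i=0$ for $i<1$ and $p_i=\ell$ for $i>N$. We repeatedly use this case of Lemma 2b: if a path of length $d$ meets $T$ of the sets $V_i$, then one of them has at most $d$ vertices.

*Projection onto $P$.* We first show that
$$w_x\in V_i\quad\text{implies}\quad p_i\le x\le p_{i+T}.\tag{1}$$
Suppose that $d=x-p_{i+T}>0$. The part of $P$ from $w_{p_{i+T}}$ to $w_x$ meets $V_{i+1},\ldots,V_{i+T}$, so one of these sets, say $V_j$, has at most $d$ vertices. The path $P$ visits $V_j$ at index $p_j\le p_{i+T}$, and again after index $x$ on its way to $V_N$. These two vertices are at distance more than $d$, contradicting the connectedness of $V_j$.

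Next, for all $i$ and $j$,
$$p_{j-T}-p_{i+T}\le3\operatorname{dist}(V_i,V_j).\tag{2}$$
We may assume that $j-T>i+T$. A path of length $d$ from $V_i$ to $V_j$ meets sets $V_a$ and $V_b$ of size at most $d$, where $i<a\le i+T$ and $j-T\le b<j$. Hence
$$p_{j-T}-p_{i+T}\le p_b-p_a=\operatorname{dist}(w_{p_a},w_{p_b})\le3d.$$

As in McShane's extension formula [9], define
$$\varphi(v)=\min_{1\le i\le N}\bigl(p_{i+T}+3\operatorname{dist}(v,V_i)\bigr).$$
This map has stretch at most 3, and (2) yields
$$\varphi(V_j)\subseteq[p_{j-T},p_{j+T}].\tag{3}$$

*The map $g'$.* Let $L=53k^3s$. For integers $0\le x\le\ell$, put
$$\psi(x)=g(w_x)+L\min\{x,\ell-x\}.$$
Let $e(v)=\operatorname{dist}(v,V_1\cup V_N)$ and $M=7s+5L$. Define $g'(v)$ to be the median of the three numbers
$$g(v)-Me(v),\qquad\psi(\varphi(v)),\qquad g(v)+Me(v).$$
Then $g'=g$ on $V_1\cup V_N$. The stretch of $g'$ is at most $\max\{s+M,3(L+s)\}\le300k^3s$. We claim that
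$$g'=\psi\circ\varphi\ \text{ on }V_j\quad\text{for }2T\le j\le N-2T.\tag{4}$$

Take $v\in V_j$, and take a path of length $d=e(v)$ from $v$ to a vertex $u\in V_1\cup V_N$.

If $u\in V_1$, then the path meets a set $V_a$ of size at most $d$ with $T<a\le2T$. We obtain $p_a=\operatorname{dist}(V_1,w_{p_a})\le2d$. By (3), $\varphi(u)\le p_a$. Thus $p_a$ and $\varphi(v)$ both lie in $[0,5d]$.

If $u\in V_N$, then the path meets a set $V_a$ of size at most $d$ with $N-2T<a\le N-T$. Now $\ell-p_a\le2d$ and $\varphi(u)\ge p_a$. Thus $p_a$ and $\varphi(v)$ both lie in $[\ell-5d,\ell]$.

In both cases $\operatorname{dist}(v,w_{p_a})\le2d$, and so $\operatorname{dist}(v,w_{\varphi(v)})\le7d$. Therefore $|\psi(\varphi(v))-g(v)|\le7sd+5Ld=Md$. This proves (4).

*The intervals.* Let $m_i$ be the largest distance in $H[V_i]$ from a vertex of $V_i$ to $V_i\cap V(P)$. If $m_i\ge1$, then a shortest path realizing this distance gives a hair with $m_i$ vertices, attached at some $w_{q_i}\in V_i$. These hairs together with $P$ form a subtree of $H$. Let $W_i$ be the intervals given by Lemma 4, with $W_i=\emptyset$ when $m_i=0$.

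For $3T\le i\le N-3T$, put
$$I_i=[p_{i-2T},p_{i+2T}],\qquad K_i=I_i\cup W_i.$$
By (1), $K_i$ is an interval. No point lies in more than $4T+1$ of the $I_i$, so none lies in more than $4T+1+8k^2$ of the $K_i$.

Let $\Lambda_i\ge1$ be the length of $K_i$. By (1), all of $V_i$ is within distance $m_i+p_{i+T}-p_i$ of $w_{p_i}$. Lemma 2a gives
$$|V_i|\le2k(4k\Lambda_i+1+\Lambda_i)+1\le13k^2\Lambda_i.\tag{5}$$

Let $\psi_1(x)=g(w_x)+Lx$ and $\psi_2(x)=g(w_x)+L(\ell-x)$. Extend these functions to the real line by linear interpolation, using slopes $L$ and $-L$, respectively, outside $[0,\ell]$. Both are strictly monotone, with slopes of absolute value at least $L-s\ge52k^3$.

If $I_i\subseteq[0,\ell/2]$, then let $J_i$ be the set of integers in $\psi_1(K_i)$. If $I_i\subseteq[\ell/2,\ell]$, then use $\psi_2(K_i)$ instead. In these cases (a) follows from (3) and (4), and (b) follows from (5). At most $4T+1$ indices remain, and for them we choose any intervals satisfying (a) and (b). The number of intervals containing a given integer is at most
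$$2(4T+1+8k^2)+4T+1=16k^2+48k+3\le41k^2.\qquad∎$$

## 4. THE UPPER BOUND

We first delete a locally small set of vertices so as to lower $p$. The argument for part (a) below is from [2].

**LEMMA 7.** Let $H$ be a connected $k$-tame graph with $p(H)=h\ge1$. There are a partition of $V(H)$ into connected *blocks* $V_1,\ldots,V_N$ and a set $Y\subseteq V(H)$ such that
a) contracting the blocks yields a path or a cycle, in the order $V_1,\ldots,V_N$;
b) each block contains at most $2400k^3$ vertices of $Y$;
c) each component $Q$ of $H-Y$ meets fewer than $T$ blocks and satisfies $p(Q)<h$.

**Proof:** Repeatedly choose a smallest subtree of pathwidth $h$ that is disjoint from those already chosen, until none remains. Let the chosen vertex sets be $A_1,\ldots,A_N$. Every subtree $S$ of pathwidth $h$ meets some $A_i$ with $|A_i|\le|V(S)|$, namely the first one it meets. By adding adjacent vertices one at a time, extend the $A_i$ to connected blocks $V_i$ that partition $V(H)$.

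Suppose that one block is adjacent to three others. Take spanning trees of the four blocks that contain the chosen subtrees, and join the first to each of the others by one edge. Some vertex of the resulting tree separates three subtrees of pathwidth $h$ from one another. This contradicts $p(H)=h$. Hence the contracted graph has maximum degree at most 2, and (a) holds after renumbering.

Let $U_i$ be the union of the blocks within distance $T$ of $V_i$ in the contracted graph. Apply Lemma 3 in $H[U_i]$, once to $A_i$ and once to $V_i$. Let $Y_i\subseteq U_i$ be the union of the two resulting sets, and put $Y=\bigcup_iY_i$. Each block lies in at most $2T+1\le9k$ of the $U_i$, and $|Y_i|\le256k^2$. This proves (b).

Suppose that a component $Q$ of $H-Y$ meets at least $T$ blocks. Grow a connected subset $S$ of $Q$, one vertex at a time, until it meets exactly $T$ blocks. By Lemma 2b, one of these blocks $V_i$ has fewer vertices than $S$. Since $S\subseteq U_i$, the set $S$ meets $Y_i$, a contradiction.

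Finally, suppose that $Q$ contains a subtree of pathwidth $h$. Then $Q$ meets some $A_i$ with $|A_i|\le|V(Q)|$. By the preceding paragraph, $Q$ lies in $U_i$. Hence it meets $Y_i$, again a contradiction. ∎

For the induction, put
$$y=2400k^3,\qquad\mu=24000k^5,\qquad\alpha=300k^3,\qquad\beta=3\cdot10^{10}k^{12}.$$

**LEMMA 8.** Let $0\le h\le k$, and let $H$ be a connected $k$-tame graph with $p(H)\le h$. Let $g$ be a map on $H$ of stretch at most $s$, where $s$ is a positive integer. For every set $Z$ of at most $(k-h)\mu$ vertices, there is a map that agrees with $g$ on $Z$ and has stretch at most $\alpha^hs$ and congestion at most $\beta^h$.

**Proof:** We use induction on $h$. When $h=0$, the graph has one vertex. Thus we may assume that $p(H)=h\ge1$. Take the blocks and the set $Y$ from Lemma 7.

Call a block *special* if it is $V_1$ or $V_N$ or meets $Z$. The other blocks form at most $|Z|+1$ maximal runs of consecutive blocks. Apply Lemma 6 to the subgraph induced by each run of at least $6T$ blocks, and leave $g$ unchanged elsewhere. Edges leave a run only from its first and last blocks, where $g$ is unchanged. We therefore obtain a map $g'$ on $H$ of stretch at most $\alpha s$ that agrees with $g$ on $Z$.

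Lemma 6 provides intervals for all blocks except the special ones and fewer than $6T$ in each run. Give each remaining block an interval of size at least $T|V(H)|$ that contains all values of $g'$. Now every block $V_i$ has an interval $J_i$ with $|J_i|\ge T|V_i|$, and $J_i$ contains the values of $g'$ on all blocks within distance $T$ of $V_i$. The number of these intervals containing any one integer is at most
$$\omega=(|Z|+2)(1+6T+41k^2)\le1.3\cdot10^6k^8.$$

Let $Q$ be a component of $H-Y$. Let $Z_Q$ consist of the vertices of $Q$ that lie in $Z$ or have a neighbor in $Y$. The neighbors of $Q$ lie in at most $T+1$ blocks, so
$$|Z_Q|\le|Z|+2k(T+1)y\le(k-h+1)\mu.$$
Since $p(Q)\le h-1$, the induction hypothesis applies to the restriction of $g'$ to $Q$. It gives a map on $Q$ that agrees with $g'$ on $Z_Q$ and has stretch at most $\alpha^hs$ and congestion at most $\beta^{h-1}$.

Assign $Q$ to a largest block $V_i$ that it meets. Then $|V(Q)|\le T|V_i|\le|J_i|$, and $J_i$ contains the values of $g'$ on $Q$. By Lemma 5, we may modify the map on $Q$ so that all its values lie in $J_i$. The values on $Z_Q$ do not change, the stretch does not increase, and the congestion is at most $3\beta^{h-1}$.

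Let $f$ consist of these maps on the components of $H-Y$, together with $g'$ on $Y$. Both ends of every edge meeting $Y$ retain their values under $g'$. Hence $f$ has stretch at most $\alpha^hs$. It also agrees with $g$ on $Z$.

It remains to bound the congestion. If $V_i$ avoids $Y$, then it meets only one component of $H-Y$. Otherwise, since $V_i$ is connected, each component meeting $V_i$ contains a neighbor of $Y\cap V_i$. Thus at most $2ky$ components are assigned to $V_i$. These components and $Y\cap V_i$ are all mapped into $J_i$. The congestion of $f$ is therefore at most
$$\omega\bigl(y+6ky\beta^{h-1}\bigr)\le7ky\omega\,\beta^{h-1}\le\beta^h.\qquad∎$$

**THEOREM 9.** Let $k\ge2$ and $1\le h\le k$. If $G$ is $k$-tame and every subtree of $G$ has pathwidth at most $h$, then $B(G)\le(8k)^{15h}$.

**Proof:** It suffices to consider connected graphs. Apply Lemma 8 with $g=0$, $s=1$, and $Z=\emptyset$. We obtain
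$$B(G)\le(\alpha^h+1)\beta^h\le(2\alpha\beta)^h,$$
and $2\alpha\beta=1.8\cdot10^{13}k^{15}<(8k)^{15}$. ∎

**THEOREM 10.** Let $k\ge1$. If $B(G)>(8k+8)^{15k}$, then some subtree of $G$ has pathwidth at least $k+1$, has local density greater than $k+1$, or is a $(k+1)$-comb of depth $k+1$. In particular, $F(k)\le(8k+8)^{15k}$.

**Proof:** If there is no such subtree, then $G$ is $(k+1)$-tame, and Theorem 9 applies with $h=k$. Each of the three kinds of subtree has bandwidth at least $k+1$, by Proposition 1 and the fact that pathwidth is at most bandwidth. ∎

## 5. SHARPNESS

Both lower bounds come from one construction. We hang smaller examples along several paths that every numbering must superimpose. The examples on different paths have very different sizes, which prevents them from avoiding one another.

Fix integers $a\ge2$ and $b\ge1$, and put $t=2a-1$. A *frame* consists of $t$ disjoint paths, called *arms*, each with vertices indexed $1,\ldots,n$. We join the arms in one of two ways.

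- In a *spider frame*, a new vertex, the *center*, is adjacent to vertex 1 of each arm. The center is the root.
- In a *cycle frame*, which we use only for $a=2$, three edges join the arms end to end into a cycle. Vertex 1 of the first arm is the root.

For either type of frame, we define rooted graphs $G_d(\lambda)$, where $\lambda$ is a positive integer. Let $G_0(\lambda)$ be a path with $\lambda+1$ vertices, rooted at an end. For $d\ge1$, put $\lambda_0=\lambda$, and for $i=1,\ldots,t$ put
$$n_i=|V(G_{d-1}(\lambda_{i-1}))|,\qquad\lambda_i=12bn_i.$$
Take a frame with $n=2(\lambda_t+b)+1$. The *attachment vertices* of arm $i$ are those whose index is a multiple of $2n_i$ and is at most $n-2n_i$. Join each of them by an edge to the root of its own copy of $G_{d-1}(\lambda_{i-1})$. The result is $G_d(\lambda)$, rooted at the root of the frame.

Inductively, $G_d(\lambda)$ has more than $\lambda$ vertices, so $\lambda_0<\cdots<\lambda_t$. The frame of a copy of $G_j$ has *level* $j$, and the copies of $G_0$ have level 0. Let $c_0=1$ and $c_d=a(c_{d-1}+1)$.

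**LEMMA 11.** Under every numbering of $G_d(\lambda)$ with bandwidth at most $b$, some interval of length $\lambda$ lies in the spans of $c_d$ pairwise disjoint connected subgraphs. In particular, if $d\ge1$ and $b=c_d-1$, then $B(G_d(\lambda))\ge c_d$.

**Proof:** The case $d=0$ is clear, so let $d\ge1$. Any two arms are within distance 2, so their spans are within distance $2b$. Hence some point $x$ is within distance $b$ of the span of every arm. Each span has length at least $n-1=2(\lambda_t+b)$. It therefore contains
$$[x+b,x+b+\lambda_t]\quad\text{or}\quad[x-b-\lambda_t,x-b].$$
Thus the spans of $a$ arms contain a common interval of length $\lambda_t$.

Suppose that the span of arm $i$ contains an interval $I$ of length at least $\lambda_i$. Some vertex of the arm has a label within $b$ of the midpoint of $I$. This vertex is within distance $4n_i$ of an attachment vertex. All labels of the copy attached there are within $b(1+5n_i)\le\lambda_i/2$ of the midpoint, so they lie in $I$. By induction, a subinterval of $I$ of length $\lambda_{i-1}$ lies in the spans of $c_{d-1}$ disjoint connected subgraphs of that copy.

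Apply this to the $a$ arms in decreasing order of index, each time using the subinterval just obtained. The last subinterval has length at least $\lambda$. It lies in the spans of the $a$ arms and of $ac_{d-1}$ further subgraphs, all pairwise disjoint. The final assertion follows from Proposition 1a. ∎

**THEOREM 12.** For $k\ge2$, there is a graph $G$ of maximum degree 3, with pairwise disjoint cycles, such that $B(G)\ge2^k$ and every subtree of $G$ has bandwidth at most $k$.

**Proof:** Use cycle frames with $d=k-1$ and $b=c_d-1$, and let $G=G_d(1)$. By Lemma 11, $B(G)\ge c_d=3\cdot2^{k-1}-2\ge2^k$.

Every subtree of $G$ lies in a spanning tree, and a spanning tree omits one edge from each frame. Define a map $x$ on such a tree from the top level down. Place each frame, which is now a path, and each copy of $G_0$ on consecutive integers in order. Translate each attached copy so that its root has the same value as its attachment vertex.

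A copy attached to arm $i$ at $u$ takes values within $n_i-1$ of $x(u)$. Distinct attachment vertices on arms $i$ and $j$ of one frame are at distance at least $n_i+n_j$. Hence the copies attached to one frame have disjoint ranges. By induction, distinct vertices of the same level have distinct values.

Give $v$ the label $kx(v)+\operatorname{level}(v)$. These labels are distinct, since the levels lie in $\{0,\ldots,k-1\}$. They differ by $k$ along edges within a level and by 1 along edges between levels. ∎

**THEOREM 13.** For $k\ge16$ and $4\le h\le k$, there is a $k$-tame tree of pathwidth at most $h$ and bandwidth at least $\lfloor k/8\rfloor^{\lfloor h/4\rfloor}$.

**Proof:** Use spider frames with $a=\lfloor k/8\rfloor$, $d=\lfloor h/4\rfloor$, and $b=c_d-1$. By Lemma 11, the tree $G_d(1)$ has bandwidth at least $c_d\ge a^d$.

*Pathwidth.* List path decompositions of the attached copies in order along each arm. Add the relevant attachment vertex to their bags, and insert bags for the edges of the arms. Finally, add the center to every bag. This increases the width by at most 2 per level, so the pathwidth is at most $2d+1\le h$.

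*Density.* We show by induction on $d$ that a subtree $S$ of $G_d(\lambda)$ with diameter $\ell\ge1$ has at most $(2t+2d)\ell$ edges. This suffices, since $2t+2d\le k$, and it is clear for $d=0$.

Suppose first that $S$ contains the center or two attachment vertices of the top frame. Its part in arm $i$, including the edge to the center if present, is a path of length at most $\ell$. If this part contains $j$ attachment vertices, then it has at least $jn_i$ edges. The copies attached there contribute at most $jn_i$ further edges. Hence $S$ has at most $2t\ell$ edges.

Otherwise, $S$ meets the top frame in at most a path and meets at most one attached copy. It then has at most $\ell+1+(2t+2d-2)\ell\le(2t+2d)\ell$ edges.

*Combs.* Suppose that the tree contains a $k$-comb of depth $k$. There are $2^{k-2}-1$ backbone vertices $w$ at which a pendant path was attached in forming a comb of depth at least 3. For each such $w$, the order of its pendant path exceeds the distance along the backbone from $w$ to another vertex of degree 3 in the comb.

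Therefore $w$ cannot be an attachment vertex at which the backbone continues along the arm in both directions. At such a vertex on arm $i$, the pendant path has at most $n_i$ vertices, while the next branch vertex in either direction is at distance at least $2n_i$. So $w$ is a center, or it is an attachment vertex whose edge to the attached copy lies in the backbone. A path contains at most $2d$ vertices of each kind. This gives $2^{k-2}-1\le4d\le k$, a contradiction. ∎

Theorems 9 and 13 determine the extremal bandwidth as $k^{\Theta(h)}$. The comparison theorems of [8] carry our bounds on $F$ over to edge-bandwidth.

**COROLLARY 14.** Let $k\ge2$. If every subtree of $G$ has edge-bandwidth at most $k$, then $B'(G)\le(3k+3)(8k+8)^{15k}$. There is a graph with edge-bandwidth at least $2^k$ whose subtrees all have edge-bandwidth at most $2k$.

**Proof:** By [8], a connected graph $H$ with at least two edges and arboricity $r$ satisfies
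$$B(H)\le B'(H)\le2rB(H)+r-1.$$
Under the hypothesis on $G$, every subtree therefore has bandwidth at most $k$. Considering stars gives $\Delta(G)\le k+1$, so $G$ has arboricity at most $k+1$. The upper bound follows from Theorem 10. For the lower bound, apply the same inequalities to the graph in Theorem 12 and to its subtrees. ∎
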